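\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\p}{\partial}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of linear instability of solitary waves\\
for the nonlinear Dirac equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
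Comech, Guan, and Gustafson proved that the small solitary waves of the Soler model
\[
i\p_t\psi=-i\alpha\cdot\nabla\psi+m\beta\psi-(\psi^*\beta\psi)^k\beta\psi,
\qquad x\in\R^n,\quad n\le 3,\quad k\in\N,
\]
are linearly unstable when $k>2/n$. We prove their theorem without perturbation theory for eigenvalues and without the instability theory of the nonlinear Schr\"odinger equation. A number $\lambda>0$ is an eigenvalue of the linearization as soon as $1$ is an eigenvalue of a compact self-adjoint operator $K_\lambda$. The norm of $K_\lambda$ is less than $1$ for large $\lambda$, while the dilation of the solitary wave shows that its top eigenvalue exceeds $1$ for small $\lambda$. The intermediate value theorem finishes the proof. The argument also gives an explicit smallness condition and an explicit bound on the eigenvalue.
\end{abstract}

\section{Introduction}

The Soler model \cite{So}, whose one-dimensional version is the massive Gross--Neveu model \cite{GN}, describes a spinor field with scalar self-interaction. It has solitary wave solutions $\phi_\omega(x)e^{-i\omega t}$, which can be found by shooting \cite{CV} or, for $\omega$ near the mass $m$, by bifurcation from the ground state of the nonlinear Schr\"odinger equation (NLS) \cite{Ou,Gu,CGG,BC17}. The monograph \cite{BCbook} surveys their stability theory. Write a nearby solution as $(\phi_\omega+\rho)e^{-i\omega t}$, and let $\p_t\rho=A_\omega\rho$ be the equation obtained by keeping the terms of first order in $\rho$.

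\begin{definition}
The solitary wave is \emph{linearly unstable} if the spectrum of $A_\omega$ is not contained in $i\R$.
\end{definition}

For NLS ground states, instability is decided by the Vakhitov--Kolokolov criterion \cite{VK,Gr}. Its proof uses the fact that the two self-adjoint blocks $L_\pm$ of the linearization are bounded below, which fails for the Dirac equation. Comech, Guan, and Gustafson \cite{CGG} got around this by passing to the limit $\omega\to m$ in the eigenvalue problem. They take the unstable NLS eigenvalue from the Vakhitov--Kolokolov theory, use its simplicity, and continue it to the rescaled Dirac system by a Lyapunov--Schmidt reduction and a contraction argument. Boussa\"{\i}d and Comech \cite{BC19} observed that the asymptotics of \cite{BC17} extend this proof to other powers and dimensions, and they proved spectral stability in the critical and some subcritical cases, again through the NLS limit. The collision of eigenvalues at the origin is studied in \cite{BCS}. For $n=1$, Aldunate, Ricaud, Stockmeyer, and Van Den Bosch \cite{ARSV} work at fixed $\omega$ and exclude real unstable eigenvalues in a range of frequencies.

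We give a direct proof of the theorem of \cite{CGG}. It rests on the observation that the difference $P=L_--L_+$ is nonnegative, although neither block is semibounded. The search for real eigenvalues therefore reduces to the study of the compact self-adjoint operator
\[
K_\lambda=P^{1/2}\,\frac{L_-}{L_-^2+\lambda^2}\,P^{1/2},\qquad\lambda>0,
\]
and one trial vector is enough to produce an eigenvalue. We use the derivative of $\phi_\omega$ under charge-preserving dilations. The computation is done at fixed $\omega$, and it comes down to the inequality $nk-1>1$. The NLS is needed only to construct the solitary waves.

The ingredients have earlier sources. The passage to $K_\lambda$ is a form of the Birman--Schwinger principle \cite{Bi,Sch}. Growing modes have been found by continuity in the growth rate by Lin \cite{Lin01,Lin08}, among others; see also \cite{RT}. Charge-preserving dilations were proposed as a stability test for spinor solitons by Bogolubsky \cite{Bo} and studied by Strauss and V\'azquez \cite{SV}. Lemma~\ref{lem-gs} combines the elimination of the lower component, as in \cite{DES}, with the classical ground state substitution. The closest work to our fixed-frequency approach is \cite{ARSV}, where it is shown for $n=1$ that positivity of $\phi_\omega^*\beta\phi_\omega$ makes $\phi_\omega$ a ground state of $L_-$, and where growth rates are bounded in terms of $\norm{P}$. Our contribution is to combine these ideas into a proof of instability (Lemmas~\ref{lem-crit} and~\ref{lem-dil}).

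Section~\ref{sec-main} contains the statement. Section~\ref{sec-nls} records the facts about the NLS ground state that we quote; apart from these we use only textbook analysis. The solitary waves are constructed in Section~\ref{sec-waves}, and their instability is proved in Section~\ref{sec-inst}. Theorem~\ref{thm-main} is a consequence of Lemma~\ref{lem-exist} (existence), Lemma~\ref{lem-pos} (positivity and decay), and Proposition~\ref{prop-inst} (the unstable eigenvalue).

\section{Main result}\label{sec-main}

Let $n\le 3$, $k\in\N$, and $m>0$. The equation is
\begin{equation}\label{nld}
i\p_t\psi=D\psi+m\beta\psi-(\psi^*\beta\psi)^k\beta\psi,
\qquad D=-i\alpha\cdot\nabla,\qquad \psi(x,t)\in\C^N,\quad x\in\R^n.
\end{equation}
Here $\alpha_1,\dots,\alpha_n,\beta$ are Hermitian matrices which anticommute with each other and have square $1$. Fix a unit vector $\e\in\C^N$ with $\beta\e=\e$, and put $r=|x|$. For real functions $z_1(r)$, $z_2(r)$, we use the notation
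\begin{equation}\label{ansatz}
z=(z_1,z_2):=z_1(r)\,\e+z_2(r)\,\frac{i\alpha\cdot x}{r}\,\e .
\end{equation}
With the matrices chosen in \cite{CGG} and with $\e$ the first basis vector, this is the Ansatz used there in each of the dimensions $n=1,2,3$. Let $\cH$ be the real Hilbert space of all spinors \eqref{ansatz} in $L^2(\R^n,\C^N)$, and let $\cH^j=\cH\cap H^j(\R^n,\C^N)$.

By a \emph{solitary wave} we mean a nonzero solution of \eqref{nld} of the form $\phi(x)e^{-i\omega t}$ with $0<\omega<m$ and $\phi=(v,u)\in\cH^1\cap L^\infty$. Given such a wave, we write
\begin{equation}\label{def-L}
s=\phi^*\beta\phi=v^2-u^2,\qquad f=s^k,\qquad L_-=D+(m-f)\beta-\omega,
\end{equation}
so that $L_-\phi=0$. The linearization of \eqref{nld} at the wave is the $\R$-linear operator
\begin{equation}\label{def-A}
A_\omega\rho=-i\big(L_-\rho-2ks^{k-1}\Re(\phi^*\beta\rho)\,\beta\phi\big),
\qquad\rho\in H^1(\R^n,\C^N).
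\end{equation}
Its spectrum is understood to be that of its complexification.

Let $F$ be the NLS ground state (see Section~\ref{sec-nls}), and set
\[
\epsilon=\sqrt{m^2-\omega^2},\qquad\tau=\frac{m-\omega}{m+\omega}.
\]
We say that a family of solitary waves $\phi_\omega=(v,u)$, $\omega\in(\omega_0,m)$, \emph{bifurcates from $F$} if
\begin{equation}\label{scaling}
v(r)=(m-\omega)^{\frac1{2k}}\,V_\omega(\epsilon r),\qquad
u(r)=(m-\omega)^{\frac1{2k}}\sqrt{\tau}\;U_\omega(\epsilon r),
\end{equation}
where $V_\omega\to F$ and $U_\omega\to-F'$ uniformly as $\omega\to m$.

\begin{theorem}\label{thm-main}
Let $n\le3$ and $k\in\N$, with $k>2/n$, and with $k<2$ if $n=3$. There is a family of solitary waves $\phi_\omega e^{-i\omega t}$ of \eqref{nld} which bifurcates from $F$. For every such family there is $\omega_1<m$ such that the waves with $\omega\in(\omega_1,m)$ are linearly unstable: $A_\omega$ has eigenvalues $\pm\lambda_\omega$ with
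\[
0<\lambda_\omega\le k\norm{\phi_\omega}_{L^\infty}^{2k}=O(m-\omega).
\]
\end{theorem}

\begin{remark}
This contains the main theorem of \cite{CGG}. The waves considered there have the form $v=\epsilon^{1/k}\mathcal V(\epsilon r)$, $u=\epsilon^{1+1/k}\mathcal U(\epsilon r)$, with $\mathcal V\to(2m)^{-\frac1{2k}}F$ and $\mathcal U\to-(2m)^{-1-\frac1{2k}}F'$ in $H^2\subset L^\infty$. They satisfy \eqref{scaling} with $V_\omega=(m+\omega)^{\frac1{2k}}\mathcal V$ and $U_\omega=(m+\omega)^{1+\frac1{2k}}\mathcal U$, so they bifurcate from $F$ in our sense.
\end{remark}

\begin{remark}
The perturbative proof in \cite{CGG} also identifies the limit of $\lambda_\omega/(m-\omega)$. This is not part of the theorem, and our proof does not give it. On the other hand, Proposition~\ref{prop-inst} applies to an individual wave under explicit hypotheses. For $n=1$ it gives an explicit value of $\omega_1$; see Remark~\ref{rem-1d}.
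\end{remark}

\section{Nonlinear Schr\"odinger and its ground state}\label{sec-nls}

The following facts are classical. For existence see \cite{BL,BGK}, and for uniqueness and the description of the kernel see \cite{We,Kw} and \cite[Section 2]{CGNT}.

\begin{lemma}\label{lem-nls}
Let $n\le 3$ and $k\in\N$, with $k<2$ if $n=3$. The equation
\[
-\Delta F+F=F^{2k+1}
\]
has a unique positive radial solution $F\in H^1(\R^n)$. It is smooth and decays exponentially together with its derivatives. The kernel of $-\Delta+1-(2k+1)F^{2k}$ in $H^2(\R^n)$ is spanned by $\p_{x_1}F,\dots,\p_{x_n}F$, and so contains no nonzero radial function.
\end{lemma}

\section{Solitary waves of the nonlinear Dirac equation}\label{sec-waves}

At each $x\ne0$, the two vectors $\e$ and $ir^{-1}(\alpha\cdot x)\e$ in \eqref{ansatz} are orthonormal. The anticommutation relations give
\begin{equation}\label{radial}
z^*\tilde z=z_1\tilde z_1+z_2\tilde z_2,\qquad
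\beta z=(z_1,-z_2),\qquad
Dz=\Big(z_2'+\frac{n-1}{r}z_2,\;-z_1'\Big).
\end{equation}
The operator $(-\Delta+\epsilon^2)^{-1}$ preserves real radial functions and real radial vector fields, and hence it preserves $\cH$. Since $(D+m\beta-\omega)(D+m\beta+\omega)=-\Delta+\epsilon^2$,
\begin{equation}\label{iso}
D+m\beta-\omega:\ \cH^{j+1}\to\cH^j\quad\text{is an isomorphism whenever }|\omega|<m.
\end{equation}
In particular, $D$ is self-adjoint in $\cH$ with domain $\cH^1$. As $H^j\cap L^\infty$ is an algebra, \eqref{iso} also shows that the profile $\phi$ of a solitary wave lies in every $\cH^j$. Thus $\phi$ is smooth and tends to zero at infinity. In components, $L_-\phi=0$ reads
\begin{equation}\label{ode}
u'+\frac{n-1}{r}u=-bv,\qquad v'=-au,
\qquad\text{where}\quad a=m+\omega-f,\quad b=m-\omega-f.
\end{equation}

\subsection{Existence in the nonrelativistic limit}

The construction is that of \cite{Ou,Gu,CGG}. The scaling \eqref{scaling} makes the equation polynomial in the single parameter $\tau$, so that the implicit function theorem applies directly.

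\begin{lemma}\label{lem-exist}
Let $n$ and $k$ be as in Lemma~\ref{lem-nls}. There is a family of solitary waves which bifurcates from $F$.
\end{lemma}

\begin{proof}
Let $E_\tau=\frac12(1+\beta)-\frac\tau2(1-\beta)$, so that $E_\tau(V,U)=(V,-\tau U)$. Since $\epsilon\sqrt\tau=m-\omega$ and $(m+\omega)\sqrt\tau=\epsilon$, the substitution \eqref{scaling} turns \eqref{ode} into the following equation for $\Phi=(V_\omega,U_\omega)$:
\[
G(\tau,\Phi):=(D+\beta)\Phi-(\Phi^*E_\tau\Phi)^kE_\tau\Phi=0.
\]
The map $G:\R\times\cH^2\to\cH^1$ is smooth, because $H^2$ is an algebra for $n\le3$. It vanishes at $(0,\Phi_0)$, where $\Phi_0=(F,-F')=(D+\beta)F\e\in\cH^2$. Its derivative in $\Phi$ at this point is
\[
z\mapsto(D+\beta)z-(2k+1)F^{2k}(z_1,0),
\]
a compact perturbation of an isomorphism. If $z$ is in its kernel, then $z_2=-z_1'$ and $-\Delta z_1+z_1-(2k+1)F^{2k}z_1=0$, so $z=0$ by Lemma~\ref{lem-nls}. The derivative is therefore invertible, and for small $\tau$ there are solutions with $\norm{\Phi-\Phi_0}_{H^2}=O(\tau)$. Finally, $H^2\subset L^\infty$.
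\end{proof}

\subsection{Positivity and decay}

Sharper forms of the next lemma are known \cite{BC17}. The form we need has a short proof.

\begin{lemma}\label{lem-pos}
Let $\phi_\omega=(v,u)$ bifurcate from $F$. If $\omega$ is close enough to $m$, then $|u|<v$ everywhere and $r\phi_\omega\in L^2$.
\end{lemma}

\begin{proof}
Choose $R_0>0$ such that $F^{2k}\le\frac14$ on $[R_0,\infty)$, and put $r_0=R_0/\epsilon$ and $\delta=(m-\omega)/2$. By the uniform convergence in \eqref{scaling}, for $\omega$ close to $m$ we have
\[
|u|<v\ \text{ on }[0,r_0],\qquad
a>b\ge\delta\ \text{ and }\ \frac{n-1}{r}<2\omega\ \text{ on }[r_0,\infty).
\]
From now on let $r\ge r_0$. By \eqref{ode}, the function $y=r^{n-1}uv$ satisfies
\begin{equation}\label{flux}
y'=-r^{n-1}(bv^2+au^2)\le-\delta r^{n-1}(v^2+u^2)\le-2\delta y.
\end{equation}
By uniqueness for \eqref{ode}, $v$ and $u$ have no common zero. So $y$ is strictly decreasing, and being integrable, it is positive. As $v(r_0)>0$, both $v$ and $u$ are positive. Also, \eqref{flux} gives
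\[
\delta\int_r^\infty(v^2+u^2)\,t^{n-1}\,dt\le y(r)\le Ce^{-2\delta r},
\]
and hence $r\phi_\omega\in L^2$. Finally,
\[
(v-u)'=b\,(v-u)-\Big(2\omega-\frac{n-1}{r}\Big)u
\]
is negative wherever $v-u\le0$. If $v-u$ were nonpositive at some point, it would decrease strictly from there on, and could not tend to zero.
\end{proof}

\section{Linear instability of small solitary waves}\label{sec-inst}

Throughout this section, $\phi=(v,u)$ is a single solitary wave such that
\begin{equation}\label{hyp}
|u|<v,\qquad r\phi\in L^2,\qquad 6nk\,f_0\le m+\omega,
\quad\text{where } f_0=\sup f .
\end{equation}
Then $f>0$ and $a\ge5nkf_0>0$. Integrals are taken over $\R^n$, and $\ip{\cdot}{\cdot}$, $\norm{\cdot}$ refer to $\cH$.

\subsection{The linearized operator}

Define operators in $\cH$ by
\[
Pz=2ks^{k-1}(\phi^*\beta z)\,\beta\phi,\qquad L_+=L_--P.
\]
Both $L_-$ and $L_+$ are self-adjoint with domain $\cH^1$. For $z\in\cH$, the function $\phi^*\beta z$ is real. Hence \eqref{def-A} gives
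\begin{equation}\label{blocks}
A_\omega(\varphi+i\vartheta)=L_-\vartheta-iL_+\varphi,\qquad\varphi,\vartheta\in\cH^1.
\end{equation}
Since $s>0$, the operator $P$ is multiplication by a nonnegative matrix, and $\norm{P}\le2k\norm{\phi}_{L^\infty}^{2k}$. This matrix tends to zero at infinity, so $P^{1/2}:\cH^1\to\cH$ is compact.

The next lemma is our substitute for the positivity of $L_-$ in the Schr\"odinger case.

\begin{lemma}\label{lem-gs}
The range of $L_-:\cH^1\to\cH$ is $\phi^\perp$, and
\begin{equation}\label{lower}
\ip{z}{L_-z}\ge-\int\frac{(L_-z)_2^2}{a},\qquad z\in\cH^1.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{radial}, $(L_-z)_2=-z_1'-az_2$, and
\[
\ip{z}{L_-z}=\int\big(bz_1^2-2z_1'z_2-az_2^2\big)
=\int\Big(bz_1^2+\frac{(z_1')^2-(L_-z)_2^2}{a}\Big).
\]
Put $q=u/v$. Using \eqref{ode} and integrating by parts, we get
\[
\int bz_1^2=\int u\Big(\frac{z_1^2}{v}\Big)'=\int\big(2qz_1z_1'+aq^2z_1^2\big)
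\]
for radial $z_1\in C_c^\infty(\R^n)$. The outer terms are then equal for all radial $z_1\in H^1$, since $a$, $b$, $q$ are bounded. As $z_1'+aqz_1=v(z_1/v)'$, we obtain
\[
\ip{z}{L_-z}=\int\frac{v^2\big((z_1/v)'\big)^2-(L_-z)_2^2}{a}.
\]
This proves \eqref{lower}. It also shows that if $L_-z=0$, then $z_1$ is a constant multiple of $v$, and $z_2=-z_1'/a$ is the same multiple of $u$. So $\ker L_-=\R\phi$. The self-adjoint operator $L_-$ is a compact perturbation of the isomorphism \eqref{iso}, so its range is closed and equals $(\ker L_-)^\perp$.
\end{proof}

\subsection{The unstable eigenvalue}

\begin{proposition}\label{prop-inst}
Let $k\in\N$, $k>2/n$, and assume \eqref{hyp}. Then $A_\omega$ has eigenvalues $\pm\lambda$ with $0<\lambda\le k\norm{\phi}_{L^\infty}^{2k}$.
\end{proposition}

We first reduce the proposition to an inequality for one trial vector, and then supply the vector.

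\begin{lemma}\label{lem-crit}
Suppose that $\xi,\eta\in\cH^1$ and $c\in\R$ satisfy
\begin{equation}\label{crit}
\xi\perp\phi,\qquad L_-\eta=L_+\xi+c\phi,\qquad\ip{\xi}{L_+\xi}<\ip{\eta}{L_-\eta}.
\end{equation}
Then $A_\omega$ has eigenvalues $\pm\lambda$ with $0<\lambda\le\norm{P}/2$.
\end{lemma}

\begin{proof}
For $\lambda>0$, let
\[
T_\lambda=L_-(L_-^2+\lambda^2)^{-1},\qquad
K_\lambda=P^{1/2}T_\lambda P^{1/2},\qquad
\mu(\lambda)=\sup_{\norm{w}=1}\ip{w}{K_\lambda w}.
\]
The operator $T_\lambda$ maps $\cH$ boundedly into $\cH^1$, depends continuously on $\lambda$ in norm, and satisfies $\norm{T_\lambda}\le1/(2\lambda)$. So $K_\lambda$ is compact and self-adjoint, $\mu$ is continuous, and $\mu(\lambda)\le\norm{P}/(2\lambda)$.

Put $z=\xi-\eta$ and $w_0=P^{1/2}\xi$. Then $P\xi=L_-z+c\phi$, and $T_\lambda\phi=0$. Therefore
\[
\ip{w_0}{K_\lambda w_0}=\ip{L_-z}{T_\lambda L_-z}
=\ip{z}{L_-z}-\lambda^2\ip{z}{T_\lambda z}
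\;\longrightarrow\;\ip{z}{L_-z}\qquad\text{as }\lambda\to0.
\]
By \eqref{crit}, $\ip{\xi}{L_-\eta}=\ip{\xi}{L_+\xi}$, and so
\[
\ip{z}{L_-z}=\ip{\xi}{P\xi}-\ip{\xi}{L_+\xi}+\ip{\eta}{L_-\eta}>\ip{\xi}{P\xi}=\norm{w_0}^2.
\]
Thus $\mu(\lambda)>1$ for small $\lambda$. By the intermediate value theorem, $\mu(\lambda)=1$ for some $\lambda\in(0,\norm{P}/2]$, and by compactness there is $w\ne0$ with $K_\lambda w=w$. Set
\[
\varphi=T_\lambda P^{1/2}w,\qquad\vartheta=\lambda(L_-^2+\lambda^2)^{-1}P^{1/2}w.
\]
Then $P^{1/2}\varphi=w$, $L_-\vartheta=\lambda\varphi$, and $L_-\varphi+\lambda\vartheta=P^{1/2}w=P\varphi$. The last equality says that $L_+\varphi=-\lambda\vartheta$. By \eqref{blocks},
\[
A_\omega(\varphi\pm i\vartheta)=\pm\lambda(\varphi\pm i\vartheta).
\]
These vectors are nonzero, since $\varphi\ne0$ and $\cH\cap i\cH=\{0\}$.
\end{proof}

Let $\Lambda=x\cdot\nabla+\frac n2$ be the generator of charge-preserving dilations.

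\begin{lemma}\label{lem-dil}
The vector $\xi=\Lambda\phi$ belongs to $\cH^1$, is orthogonal to $\phi$, and satisfies
\begin{gather}
L_+\xi=D\phi-nkf\beta\phi,\label{Lxi}\\
\ip{\xi}{f\beta\phi}=\ip{\xi}{D\phi}=\tfrac12\ip{\phi}{D\phi}=I,
\qquad\text{where }I=\int au^2>0.\label{virial}
\end{gather}
\end{lemma}

\begin{proof}
Apply $\Lambda$ to the equation $L_-\phi=0$, and use $D\Lambda=\Lambda D+D$. Together with the identity $2\phi^*\beta\xi=x\cdot\nabla s+ns$, this gives, pointwise,
\[
L_-\xi=D\phi+(x\cdot\nabla f)\beta\phi,\qquad
P\xi=(x\cdot\nabla f+nkf)\beta\phi.
\]
Subtracting, we get \eqref{Lxi}. By \eqref{ode}, $|\xi|\le C(1+r)|\phi|$, so $\xi\in\cH$. Then \eqref{Lxi} shows that $D\xi\in L^2$, so $\xi\in\cH^1$.

The operator $\Lambda$ is antisymmetric and commutes with $\beta$. Hence $\xi\perp\phi$ and $\xi\perp\beta\phi$, and the equality $\ip{\xi}{L_-\phi}=0$ becomes $\ip{\xi}{f\beta\phi}=\ip{\xi}{D\phi}$. Next,
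\[
\ip{\xi}{D\phi}=\ip{D\xi}{\phi}=\ip{\Lambda D\phi+D\phi}{\phi}=-\ip{\xi}{D\phi}+\ip{\phi}{D\phi},
\]
while $\ip{\phi}{D\phi}=-2\int uv'=2I$ by \eqref{radial} and \eqref{ode}. Finally, $I>0$, since otherwise $u=0$ and $v$ would be a positive constant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-inst}]
Take $\xi=\Lambda\phi$. By \eqref{Lxi} and \eqref{virial},
\begin{equation}\label{gain}
\ip{\xi}{L_+\xi}=-(nk-1)I.
\end{equation}
Choose $c$ so that $L_+\xi+c\phi\perp\phi$. By Lemma~\ref{lem-gs}, there is $\eta\in\cH^1$ with $L_-\eta=L_+\xi+c\phi$. We compute $c\norm{\phi}^2=-\ip{L_+\xi}{\phi}$ in two ways, first from $L_+\phi=-2kf\beta\phi$ and then from \eqref{Lxi}:
\[
c\norm{\phi}^2=2kI>0,\qquad
c\norm{\phi}^2=nk\int fs-2I\le nkf_0\norm{\phi}^2.
\]
Hence $0\le nkf+c\le2nkf_0\le\frac25a$. Since $(D\phi)_2=-v'=au$, formula \eqref{Lxi} gives
\[
(L_-\eta)_2=(a+nkf+c)\,u,
\]
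and then \eqref{lower} gives
\begin{equation}\label{loss}
\ip{\eta}{L_-\eta}\ge-\int\Big(1+\frac{nkf+c}{a}\Big)^2au^2\ge-\frac{49}{25}\,I>-2I.
\end{equation}
The integer $nk$ is at least $3$. So \eqref{gain} and \eqref{loss} imply $\ip{\xi}{L_+\xi}<\ip{\eta}{L_-\eta}$, and Lemma~\ref{lem-crit} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
A family which bifurcates from $F$ exists by Lemma~\ref{lem-exist}. For any such family, \eqref{scaling} gives $f_0\le\norm{\phi_\omega}_{L^\infty}^{2k}=O(m-\omega)$. Together with Lemma~\ref{lem-pos}, this shows that \eqref{hyp} holds for $\omega$ close to $m$. The theorem now follows from Proposition~\ref{prop-inst}.
\end{proof}

\begin{remark}
By \eqref{gain}, the dilation is a negative direction for $L_+$ as soon as $nk>1$. This alone does not imply instability: for $n=1$ and $k=2$, the small waves are spectrally stable \cite{BC19}. The middle term of \eqref{loss} accounts for the negative spectrum of $L_-$. It is asymptotic to $-I$ as $f_0\to0$, and this is what moves the threshold from $nk=1$ to the Vakhitov--Kolokolov value $nk=2$.
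\end{remark}

\begin{remark}\label{rem-1d}
For $n=1$, the system \eqref{ode} has a first integral, which for a solitary wave gives
\[
\omega(v^2+u^2)=s\Big(m-\frac{f}{k+1}\Big).
\]
If $v(0)>0$, it follows that $s$ never vanishes, that $|u|<v$, and that $f\le(k+1)(m-\omega)$. The condition $r\phi\in L^2$ follows from \eqref{flux}, which holds for large $r$. So for $k\ge3$, Proposition~\ref{prop-inst} shows that the wave is linearly unstable whenever
\[
\frac{6k(k+1)-1}{6k(k+1)+1}\,m\le\omega<m.
\]
We have not tried to optimize this range.
\end{remark}

\end{document}
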